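\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\gtcf}{\mbox{$G$-$\mathrm{TCF}$}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}

\title[Virtually free group actions on fields]{Virtually Free Group Actions on Fields: A Short Proof of the Corrected Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Beyarslan and Kowalski stated that the actions of any finitely generated virtually free group on fields have a model companion. This is false, as they showed later: the companion exists exactly when the group is finite or free. We give a short proof of the corrected theorem, which uses no profinite group theory. An additive version of the argument gives the same classification for all finitely generated groups, answering a question of theirs.
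\end{abstract}

\maketitle

\section{Introduction}

In this paper, we determine by elementary means the finitely generated virtually free groups $G$ for which the theory of fields with an action of $G$ has a model companion. This companion is denoted by \gtcf. It exists for $G=\Zz$ (see \cite{Mac,CH}), for free groups of finite rank (see \cite{KP,Sjo}) and for finite groups (see \cite{Sjo,HK}). By a result of Hrushovski, it does not exist for $G=\Zz\times\Zz$ (see \cite{Kik}).

The main theorem of \cite{BK1} (Theorem 3.26 there) asserts that \gtcf{} exists for every finitely generated virtually free group. \emph{That assertion is false, so we cannot prove it as stated.} Beyarslan and Kowalski reported the error themselves in \cite{BKcor,BK3}: their argument treats fiber products of irreducible varieties as irreducible. They also proved the correct statement \cite[Corollary 3.8]{BK3}, that for such a group \gtcf{} exists if and only if $G$ is finite or free. Thus the original assertion already fails for $C_2\ast C_2$ and for $\Zz\times C_2$.

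Our aim is to simplify the proof of the correct statement. The proof in \cite{BK3}, which is the only one we know of, obtains non-existence in three steps.
\begin{enumerate}
\item The absolute Galois group of an existentially closed $G$-field maps onto the kernel of the universal Frattini cover of the profinite completion of $G$ (see \cite{Sjo,BK2}).
\item If $G$ is infinite and not free, then this kernel is not small. This is \cite[Theorem 4.6]{BK1}, proved using free pro-$p$ groups and a theorem of Stallings.
\item If \gtcf{} exists, then its models have small absolute Galois groups, by a cardinality argument.
\end{enumerate}
We keep the theorem of Stallings and the idea of step (3), which we need only for the group $K^*/(K^*)^p$. The rest is replaced by one observation. If $t\in G$ has infinite order and $K$ is existentially closed, then every element of $K^*$ has the form $t(x)/x$. So if $K^*/(K^*)^p$ is finite, it is trivial. An element of order $p$ in $G$ prevents this.

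Our results are the following.
\begin{itemize}
\item If a group $G$ has an element of infinite order and an element of prime order, then \gtcf{} does not exist (Theorem \ref{mixed}).
\item For a finitely generated virtually free group $G$, the theory \gtcf{} exists if and only if $G$ is finite or free (Theorem \ref{main}). We prove both implications.
\item The same equivalence holds for every finitely generated group (Corollary \ref{allfg}). This answers \cite[Question 4.6]{BK3}.
\end{itemize}
As far as we know, the first and the third results are new. The closest earlier results are in \cite{BK3}, which also treats finitely generated nilpotent groups, and in \cite{Yan}, where Yanagawa rules out all groups with a Baumslag--Solitar subgroup.

Section \ref{secgen} contains one necessary and one sufficient condition for the existence of \gtcf. In Section \ref{secvf}, we apply them to virtually free groups. The disproof of the original assertion consists of Sections \ref{secfin} and \ref{secmixed} alone. Section \ref{secfurther}, on which nothing earlier depends, deals with other groups.

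\section{Existentially closed $G$-fields and model companions}\label{secgen}

In this section, $G$ is an arbitrary group. A \emph{$G$-field} is a field with an action of $G$ by automorphisms. We regard it as a structure in the language of rings with a function symbol for each element of $G$. Naming only a set of generators, as in \cite{BK1}, makes no difference, since the graphs of the other elements are existentially definable.

The theory of $G$-fields is inductive. Hence every $G$-field has an existentially closed (\emph{e.c.}) extension, and \gtcf{} exists if and only if the e.c.\ $G$-fields form an elementary class. In that case, they are exactly the models of \gtcf.

\subsection{A finiteness condition}\label{secfin}

The next result is a pared-down form of the argument of \cite[Lemma 3.5 and Theorem 3.7]{BK3}. Its additive part is needed only in Section \ref{secfurther}. In characteristic $p$, we write $\wp(x)=x^p-x$.

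\begin{prop}\label{finite}
Suppose that \gtcf{} exists, $K$ is a model of it and $p$ is a prime. Then the group $K^*/(K^*)^p$ is finite. If $K$ has characteristic $p$, then $K/\wp(K)$ is finite as well.
\end{prop}

\begin{proof}
Let $F$ be the free group on the set $G$, and let $R$ be the kernel of the natural map $F\to G$. Extend each $g\in G$ arbitrarily to an automorphism of $K^{\alg}$. This gives an action of $F$ on $K^{\alg}$, in which $R$ fixes $K$ pointwise. Since $R$ is normal, $F/R=G$ acts on the fixed field of $R$, which is therefore an algebraic $G$-field extension of $K$. As $K$ is e.c., the minimal polynomial of any element of this extension has a root in $K$. So the fixed field of $R$ is $K$.

For each $a\in K^*$, choose a $p$-th root $\alpha_a\in K^{\alg}$ of $a$, and consider the function
$$\chi_a:R\to\{z\in K^{\alg}\mid z^p=1\},\qquad \chi_a(r)=r(\alpha_a)/\alpha_a.$$
If $\chi_a=\chi_b$, then $R$ fixes $\alpha_a/\alpha_b$, so $a/b\in (K^*)^p$. Hence
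$$|K^*/(K^*)^p|\leqslant p^{|R|}$$
for \emph{every} model $K$ of \gtcf. If this quotient were infinite in some model, compactness would give an elementary extension violating the bound.

For the additive part, choose $\alpha_a$ with $\wp(\alpha_a)=a$ and repeat the argument with $\chi_a(r)=r(\alpha_a)-\alpha_a\in\Ff_p$.
\end{proof}

\subsection{Realizable ideals}\label{secreal}

Let $S$ be a finite generating set of $G$ containing $1$, and let $K$ be a $G$-field. For $m>0$, let $X=(X_s)_{s\in S}$, where each $X_s$ is an $m$-tuple of variables. For an $m$-tuple $a$ in a $G$-field extension of $K$, put $S(a)=(s(a))_{s\in S}$.

\begin{definition}
An ideal of $K[X]$ is \emph{realizable} if, for some such $a$, it is the ideal of all polynomials vanishing at $S(a)$.
\end{definition}

\begin{lemma}\label{criterion}
A $G$-field $K$ is e.c.\ if and only if the following holds.

\smallskip\noindent
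\textbf{Axioms.} For every $m>0$ and every realizable ideal $P\subseteq K[X]$, there is $b\in K^m$ such that $S(b)$ is a zero of $P$.
\end{lemma}

\begin{proof}
An e.c.\ $G$-field satisfies the axioms, since $P$ is finitely generated.

Conversely, take a quantifier-free formula over $K$ with a solution in a $G$-field extension. We may assume that it is a conjunction of equations and inequations. Replace each inequation $f\neq 0$ by $fy=1$, with a new variable $y$. Write the group elements as words in $S$, name all subterms by new variables, and rewrite $s^{-1}(y)=z$ as $s(z)=y$. The result is a system of polynomial equations in $S(x)$, for a longer tuple $x$, and it has a solution $a$ in the extension. The axiom for the ideal of $S(a)$ gives a solution of this system in $K$, and hence of the original formula.
\end{proof}

Therefore \gtcf{} exists as soon as \emph{realizability is definable}. By this we mean that for all $m,r,d$, one formula expresses in all $G$-fields, in terms of the coefficients of polynomials $f_1,\ldots,f_r$ of degree at most $d$, that the ideal $(f_1,\ldots,f_r)$ is realizable. To check this, we use the classical bounds for polynomial ideals. Items (1) and (2) below are in \cite{DS}. Item (3) follows from the degree bound for Gr\"obner bases in \cite{Dub}, applied to a lexicographic order.

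\begin{fact}\label{bounds}
For all $N,d$ there is $e$ such that the following holds for every field $K$ and every ideal $P=(f_1,\ldots,f_r)\subseteq K[Y_1,\ldots,Y_N]$ with all $\deg f_i\leqslant d$.
\begin{enumerate}
\item Every element of $P$ of degree at most $d$ has the form $\sum q_if_i$ with all $\deg q_i\leqslant e$.
\item If $P$ is proper and not prime, then there are $f,g\notin P$ of degree at most $e$ with $fg\in P$.
\item The intersection of $P$ with the polynomial ring in any subset of the variables is generated by polynomials of degree at most $e$.
\end{enumerate}
\end{fact}

By (1) and (2), primality of $P$ and membership in $P$ of a polynomial of bounded degree are first-order conditions on the coefficients.

\section{Virtually free groups}\label{secvf}

In this section, we prove the corrected theorem. The two existence proofs are versions of the standard ones (see \cite{HK} and \cite{CH}, respectively), included for completeness.

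\subsection{Finite groups}

\begin{prop}\label{fingp}
If $G$ is finite, then \gtcf{} exists.
\end{prop}

\begin{proof}
Take $S=G$, and extend the action on $K$ to $K[X]$ by $g(X_s)=X_{gs}$. We claim that an ideal $P$ is realizable if and only if it is prime and $G$-invariant. Evaluation at $S(a)$ is $G$-equivariant, so its kernel has these two properties. Conversely, if $P$ has them, then the fraction field of $K[X]/P$ is a $G$-field extension of $K$, and the image of $X_1$ realizes $P$.

Invariance can be tested on generators of $P$, so realizability is definable by Fact \ref{bounds}.
\end{proof}

\subsection{Free groups}

\begin{prop}\label{freegp}
If $G$ is free of finite rank, then \gtcf{} exists.
\end{prop}

\begin{proof}
Let $S$ consist of $1$ and a free basis of $G$. Write ${}^sf$ for the result of applying $s$ to the coefficients of a polynomial $f$. We claim that $P$ is realizable if and only if it is prime and, for all $s\in S$ and $f\in K[X_1]$,
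\begin{equation}
f(X_1)\in P\iff {}^sf(X_s)\in P.\tag{$*$}
\end{equation}
These conditions are necessary, because $s(f(a))={}^sf(s(a))$.

Assume that they hold. Let $\Omega$ be an algebraic closure of the fraction field of $K[X]/P$, and let $a_s$ be the image of $X_s$ in it. By $(*)$, each basis element $s$ extends to an isomorphism $K(a_1)\to K(a_s)$ taking $a_1$ to $a_s$. Since $\Omega$ has finite transcendence degree over $K$, it has the same transcendence degree over these two fields. So the isomorphism extends to an automorphism of $\Omega$. As $G$ is free, these automorphisms make $\Omega$ a $G$-field extension of $K$, and $a_1$ realizes $P$.

By Fact \ref{bounds}(3), it is enough to test $(*)$ on polynomials of bounded degree. Hence realizability is definable.
\end{proof}

\subsection{General case}\label{secmixed}

We need one lemma about elements of infinite order and one about torsion. The first is a special case of inducing an extension from a subgroup (compare \cite[Proposition 2.2]{BK2} and \cite[Section 4]{Yan}). The second is a classical computation, familiar from the Artin--Schreier theorem.

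\begin{lemma}\label{infinite}
Let $K$ be an e.c.\ $G$-field and let $t\in G$ have infinite order. For every $u\in K^*$, there is $x\in K^*$ with $t(x)=ux$.
\end{lemma}

\begin{proof}
Extend the action of $G$ to $K[X_g\mid g\in G]$ by $h(X_g)=X_{hg}$. This action permutes the linear forms
$$X_{gt}-g(u)X_g\qquad (g\in G),$$
so $G$ acts on the quotient $A$ by the ideal they generate. Being a quotient by linear forms, $A$ is again a polynomial ring over $K$. Its fraction field is thus a $G$-field extension of $K$, in which the image $x$ of $X_1$ satisfies $t(x)=ux$.

Moreover $x\neq 0$, since the forms have a common zero $(c_g)_{g\in G}$ with $c_1=1$. Indeed, put $c_g=0$ for $g\notin\langle t\rangle$, and solve $c_{t^{i+1}}=t^i(u)c_{t^i}$ recursively in both directions from $i=0$. This is possible because the powers of $t$ are distinct. Since $K$ is e.c., the equation has a nonzero solution in $K$.
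\end{proof}

\begin{lemma}\label{torsion}
If $G$ has an element $\sigma$ of prime order $p$, then there are an e.c.\ $G$-field $K$ and $u\in K^*$ such that $u\notin (K^*)^p$.
\end{lemma}

\begin{proof}
Let $G$ act on $\Cc(X_g\mid g\in G)$ by $h(X_g)=X_{hg}$ and trivially on $\Cc$. Let $K$ be an e.c.\ extension of this $G$-field. For a primitive $p$-th root of unity $\zeta$, the nonzero element
$$u=\sum_{i=0}^{p-1}\zeta^{-i}X_{\sigma^i}$$
satisfies $\sigma(u)=\zeta u$. Suppose that $u=b^p$ with $b\in K$, and put $\xi=\sigma(b)/b$. Then $\xi^p=\zeta$, so $\xi$ lies in $\Cc$ and is fixed by $\sigma$. We get $b=\sigma^p(b)=\xi^pb=\zeta b$, which is impossible.
\end{proof}

\begin{theorem}\label{mixed}
If a group $G$ has an element $t$ of infinite order and an element of prime order $p$, then \gtcf{} does not exist.
\end{theorem}

\begin{proof}
Suppose that it exists, and take $K$ and $u$ from Lemma \ref{torsion}. By Proposition \ref{finite}, the group $K^*/(K^*)^p$ is finite, so $t^n$ acts trivially on it for some $n>0$. By Lemma \ref{infinite} applied to $t^n$, we have $u=t^n(x)/x$ for some $x\in K^*$. Hence $u\in (K^*)^p$, a contradiction.
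\end{proof}

Taking $G=C_2\ast C_2$ or $G=\Zz\times C_2$ already disproves \cite[Theorem 3.26]{BK1}. For the full classification, we use the theorem of Stallings \cite{Sta} that a finitely generated, torsion-free, virtually free group is free.

\begin{theorem}\label{main}
Let $G$ be a finitely generated virtually free group. The theory \gtcf{} exists if and only if $G$ is finite or free. When it exists, it is axiomatized as in Lemma \ref{criterion}.
\end{theorem}

\begin{proof}
The finite and the free cases are Propositions \ref{fingp} and \ref{freegp}. Suppose that $G$ is neither finite nor free. A free subgroup of finite index is then nontrivial, so $G$ has an element of infinite order. By the theorem of Stallings, $G$ also has an element of prime order. Theorem \ref{mixed} applies.
\end{proof}

\section{Going further}\label{secfurther}

In this section, we drop the assumption that $G$ is virtually free. The argument is the one of Section \ref{secmixed}, with $x\mapsto x^p$ replaced by $\wp$. It shows that an augmentation ideal is projective, and then the following theorem of Dunwoody applies (see \cite{Dun} or \cite[Theorem IV.3.13]{DD}).

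\begin{fact}\label{dunwoody}
Let $H$ be a group and $p$ a prime. If the augmentation ideal of $\Ff_p[H]$ is a projective module, then $H$ acts on a tree, without inversions, so that all vertex stabilizers are finite of order prime to $p$.
\end{fact}

\subsection{Necessity}\label{secnec}

Throughout this subsection, we assume that \gtcf{} exists and that $H=\langle h_1,\ldots,h_n\rangle$ is an infinite subgroup of $G$. We fix a prime $p$, put $\Lambda=\Ff_p[H]$, and let $I$ be the augmentation ideal of $\Lambda$. All $G$-fields here have characteristic $p$, so they are left $\Lambda$-modules under addition.

\begin{lemma}\label{extend}
Let $K$ be a $G$-field and let $A\subseteq B$ be $\Lambda$-modules. Every $\Lambda$-linear map $f:A\to K$ extends to a $\Lambda$-linear map from $B$ to a $G$-field extension of $K$. If $A=0$, the extension can be chosen injective.
\end{lemma}

\begin{proof}
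Since $\Ff_p[G]$ is free over $\Lambda$, we can replace $A$ and $B$ by the induced $\Ff_p[G]$-modules, and $f$ by $g\otimes a\mapsto g(f(a))$. So assume that $A\subseteq B$ are $\Ff_p[G]$-modules and $f$ is $G$-equivariant.

The group $G$ acts diagonally on the $K$-algebra $K\otimes_{\Ff_p}\Sym_{\Ff_p}(B)$ and preserves the ideal generated by all $1\otimes a-f(a)\otimes 1$ for $a\in A$. The quotient is the polynomial ring over $K$ on a basis of an $\Ff_p$-linear complement of $A$ in $B$. The natural map from $B$ to its fraction field is as required.
\end{proof}

The use of compactness in the next proof follows the one by which Eklof and Sabbagh \cite{ES} relate model companions of modules to coherent rings.

\begin{lemma}\label{fp}
The left $\Lambda$-module $I$ is finitely presented.
\end{lemma}

\begin{proof}
Let $N$ be the kernel of the surjection $\Lambda^n\to I$ taking the basis vector $e_j$ to $h_j-1$. For an e.c.\ $G$-field $K$ and $c\in K^n$, let $\lambda_c:\Lambda^n\to K$ be the $\Lambda$-linear map taking $e_j$ to $c_j$. Then
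$$\lambda_c(N)=0\iff K\models\exists x\ \bigwedge_{j=1}^n h_j(x)-x=c_j.$$
The implication from right to left is immediate. For the other one, $\lambda_c$ induces a map $I\to K$. Extend it to $\Lambda$ by Lemma \ref{extend}. The image of $1$ solves the system in an extension of $K$, so there is a solution in $K$.

The left-hand side is a set of equations in $c$, and the right-hand side is a single formula. By compactness, there is a finitely generated submodule $N_0\subseteq N$ such that $\lambda_c(N_0)=0$ implies $\lambda_c(N)=0$ in all models of \gtcf{} of characteristic $p$. By Lemma \ref{extend}, the module $\Lambda^n/N_0$ embeds into such a model. If $c_j$ is the image of $e_j$, then $\ker\lambda_c=N_0$. Hence $N=N_0$.
\end{proof}

\begin{lemma}\label{inj}
Let $K$ be an $\aleph_1$-saturated model of \gtcf{} of characteristic $p$. Then $K$ is an injective $\Lambda$-module and $\wp(K)=K$.
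\end{lemma}

\begin{proof}
Let $J$ be a left ideal of $\Lambda$ and let $f:J\to K$ be $\Lambda$-linear. By Lemma \ref{extend}, the countable system $rx=f(r)$, for $r\in J$, has a solution in a $G$-field extension of $K$. It is therefore finitely satisfiable in $K$, and by saturation it has a solution in $K$. By Baer's criterion, $K$ is injective.

By Proposition \ref{finite}, the group $K/\wp(K)$ is finite. So the subgroup $H_0\leqslant H$ of elements acting trivially on it has finite index. In particular, $H_0$ is infinite and has finitely many generators $g_1,\ldots,g_m$. The $\Lambda$-linear map
$$\Lambda\to\Lambda^m,\qquad r\mapsto \big(r(g_1-1),\ldots,r(g_m-1)\big)$$
is one-to-one, because the support of an element of its kernel is finite and invariant under right multiplication by $H_0$. Given $u\in K$, extend $r\mapsto ru$ along this map, using injectivity of $K$. If $x_1,\ldots,x_m$ are the images of the basis vectors, then
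$$u=\sum_{j=1}^m\big(g_j(x_j)-x_j\big)\in\wp(K).\qedhere$$
\end{proof}

\begin{prop}\label{proj}
The left $\Lambda$-module $I$ is projective.
\end{prop}

\begin{proof}
For $K$ as in Lemma \ref{inj}, the sequence
$$0\longrightarrow\Ff_p\longrightarrow K\overset{\wp}{\longrightarrow}K\longrightarrow 0$$
is an injective resolution of the trivial module $\Ff_p$. Hence $\Ext^2_\Lambda(B,\Ff_p)=0$ for every left module $B$. This vector space is the $\Ff_p$-dual of $\Tor_2^\Lambda(\Ff_p,B)\cong\Tor_1^\Lambda(I,B)$, so $I$ is flat as a right module. The anti-automorphism of $\Lambda$ given by $h\mapsto h^{-1}$ preserves $I$, so $I$ is flat as a left module too. By Lemma \ref{fp} it is finitely presented, and finitely presented flat modules are projective.
\end{proof}

\subsection{Arbitrary groups}

We now let the prime vary.

\begin{theorem}\label{local}
If \gtcf{} exists, then $G$ is locally finite or locally free.
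\end{theorem}

\begin{proof}
Let $H$ be an infinite finitely generated subgroup of $G$. By Proposition \ref{proj} and Fact \ref{dunwoody}, for each prime $p$ the group $H$ acts on a tree with finite vertex stabilizers of order prime to $p$. An element of order $p$ would fix a vertex of this tree, so $H$ is torsion-free. Any one of these actions is then free, so $H$ is a free group.

If $G$ is not locally finite, then every finitely generated subgroup of $G$ lies in such an $H$, and is therefore free.
\end{proof}

Together with Propositions \ref{fingp} and \ref{freegp}, this gives the classification.

\begin{cor}\label{allfg}
For a finitely generated group $G$, the theory \gtcf{} exists if and only if $G$ is finite or free.
\end{cor}

\begin{remark}
\begin{enumerate}
\item The assertion of \cite{BK1} cannot be saved by fixing the characteristic. Let $G$ be finitely generated and infinite, with an element of infinite order and an element of prime order $p$. In any characteristic other than $p$, the proof of Theorem \ref{mixed} works with an algebraically closed field of that characteristic in place of $\Cc$. In characteristic $p$, Section \ref{secnec} with $H=G$ contradicts Fact \ref{dunwoody}.

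\item Theorem \ref{local} concerns \gtcf{} as defined above, with no restriction on the characteristic, and its proof uses fields of positive characteristic. We do not claim its analogue for characteristic zero alone.

\item Theorem \ref{local} proves the ``only if'' parts of both conjectures in \cite[Section 5]{BK1}. Its converse is false: by \cite{BK2}, there is no model companion for an infinite direct sum of copies of $C_p$.
\end{enumerate}
\end{remark}

\end{document}
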